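\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\md}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Brownian particles and a Newtonian barrier]{A short proof of the hydrodynamic limit for Brownian particles reflecting from a Newtonian barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 60J55, 35R35}
\keywords{Hydrodynamic limit, propagation of chaos, Skorohod map, free boundary problem, Volterra equation}

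\begin{document}

\begin{abstract}
In 2017, Barnes showed that a large system of Brownian particles pushing an inert barrier is described by a heat equation with a free boundary. We give a short, self-contained proof of this hydrodynamic limit, of propagation of chaos, and of existence and uniqueness for the free boundary problem. The particle system and its limit are two values of one Lipschitz map, so convergence follows from the law of large numbers. The free boundary problem is read off from a single identity given by It\^o's formula. The proof needs fewer moments than the original, and shows that the solution is smooth at positive times.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of the model}
Place $n$ Brownian particles on the line, all above a barrier that has inertia. A particle that meets the barrier is reflected, and the collision lowers the velocity of the barrier. Each particle has mass $1/n$, and a constant $K\ge0$ sets the strength of the collisions. The particles feel one another only through the barrier.

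To be precise, fix $T>0$, $K\geq 0$ and $v\in\R$. Let $B_1,\dots,B_n$ be independent Brownian motions, and let the starting points $X_1^{(n)}(0),\dots,X_n^{(n)}(0)\ge0$ be independent of them. For $t\in[0,T]$ and $i=1,\dots,n$, the system is
\begin{equation}\label{eq:system}
\begin{split}
&X_i^{(n)}(t)=X_i^{(n)}(0)+B_i(t)+L_i^{(n)}(t)\ \ge\ Y^{(n)}(t),\\
&\frac{\md Y^{(n)}}{\md t}(t)=v-\frac Kn\sum_{j=1}^nL_j^{(n)}(t),\qquad Y^{(n)}(0)=0.
\end{split}
\end{equation}
Here $L_i^{(n)}$ is continuous and nondecreasing, starts at $0$, and increases only when $X_i^{(n)}=Y^{(n)}$. There is a unique solution (Proposition~\ref{prop:system}). Its empirical measure is
\[
\pi_t^{(n)}=\frac1n\sum_{i=1}^n\delta_{X_i^{(n)}(t)}.
\]

\subsection{Free boundary problem}
Throughout, $p\ge1$ and $\pi_0$ is a probability measure on $[0,\infty)$ with finite $p$th moment. The limit of the system is a temperature $\rho$ above an insulating barrier $y$:
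\begin{equation}\label{eq:fbp}
\begin{split}
&\partial_t\rho(t,x)=\tfrac12\partial_x^2\rho(t,x),\qquad x>y(t),\\
&\partial_x\rho(t,y(t))=-2y'(t)\rho(t,y(t)),\\
&y''(t)=-\tfrac K2\rho(t,y(t)),\qquad y(0)=0,\quad y'(0)=v,\\
&\rho(t,x)\,\md x\to\pi_0\quad\text{as }t\downarrow0.
\end{split}
\end{equation}
A pair $(\rho,y)$ is a \emph{classical solution} if:
\begin{itemize}
\item $y\in C^1[0,T]\cap C^2(0,T]$;
\item $\rho(t,\cdot)$ is a probability density on $[y(t),\infty)$ for each $t\in(0,T]$;
\item $\rho$, $\partial_t\rho$, $\partial_x\rho$ and $\partial_x^2\rho$ are continuous on $Q=\{(t,x):0<t\le T,\ x\ge y(t)\}$;
\item the equations hold pointwise for $t>0$, and the last line holds in the weak topology.
\end{itemize}
Derivatives on the boundary of $Q$ are limits from the inside. At $t=0$ we read $\rho(t,x)\,\md x$ as $\pi_0$.

\subsection{Main results}
We prove the three main theorems of Barnes \cite{Barnes} in the following form. We write $\cW_p$ for the Wasserstein distance.

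\begin{theorem}\label{thm:fbp}
Problem \eqref{eq:fbp} has exactly one classical solution $(\rho,y)$. Moreover $y\in C^\infty(0,T]$, all derivatives of $\rho$ are continuous on $Q$, and $t\mapsto\rho(t,x)\,\md x$ is $\cW_p$-continuous on $[0,T]$. If $K>0$, then $y\in C^2[0,T]$ if and only if
\begin{equation}\label{eq:criterion}
\lim_{t\downarrow0}\int\frac{e^{-z^2/2t}}{\sqrt{2\pi t}}\,\pi_0(\md z)\quad\text{exists and is finite.}
\end{equation}
\end{theorem}

\begin{theorem}[Hydrodynamic limit]\label{thm:HL}
Suppose that $\cW_p(\pi_0^{(n)},\pi_0)\to0$ in probability, and let $(\rho,y)$ be the classical solution of \eqref{eq:fbp}. Then
\[
\max_{t\le T}\cW_p\big(\pi_t^{(n)},\rho(t,x)\,\md x\big)+\max_{t\le T}|Y^{(n)}(t)-y(t)|\longrightarrow0\quad\text{in probability.}
\]
In particular, $(\pi^{(n)},Y^{(n)})\to(\rho\,\md x,y)$ in distribution on $C([0,T],(\cP_p(\R),\cW_p)\times\R)$.
\end{theorem}

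\begin{theorem}[Propagation of chaos]\label{thm:PC}
Suppose that $X_i^{(n)}(0)=\xi_i$ for all $i\le n$, where $\xi_1,\xi_2,\dots$ are i.i.d., nonnegative and integrable, with law $\pi_0$. Then, for each $i$, $X_i^{(n)}$ converges uniformly on $[0,T]$, almost surely, to
\[
X_i^{(\infty)}=\xi_i+B_i+m_i,\qquad m_i(t)=\max_{s\le t}\big(y(s)-\xi_i-B_i(s)\big)^+ .
\]
The limits are independent Brownian motions reflected from the deterministic barrier $y$ of Theorem~\ref{thm:fbp}, and $y'=v-K\,\ex m_1$.
\end{theorem}

\begin{remark}\label{rem:compare}
In \cite{Barnes}, $\pi_0$ must have a finite moment of some order $q>p$ with $q\ne2p$. We do not need this, nor independence of the starting points in Theorem~\ref{thm:HL}. The hypothesis of Theorem~\ref{thm:HL} does hold when the starting points are i.i.d.\ with a law $\nu_n$ such that $\cW_p(\nu_n,\pi_0)\to0$. To see this, couple each of them optimally with a sample from $\pi_0$ and use \eqref{eq:LLN} below.
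\end{remark}

\begin{remark}
The regularity in \cite{Barnes} is stated up to and including $t=0$. That cannot hold in general. The measure $\pi_0$ need not have a density, and for $\pi_0=\delta_0$ and $K>0$ we will see that $y''(t)\sim-K/\sqrt{2\pi t}$. Fausti and S{\o}jmark \cite{FS} have already pointed out that $C^2[0,T]$ should read $C^2(0,T]$. Condition \eqref{eq:criterion} recovers $y\in C^2[0,T]$ in every case where it is true; for $K=0$ we simply have $y(t)=vt$. The condition holds, for instance, if near $0$ the measure $\pi_0$ has a density with a finite right limit at $0$.
\end{remark}

\subsection{Organization of the paper}
In Section~2 we solve the barrier equation for an arbitrary law on driving paths, and show that the solution is Lipschitz in that law. Empirical laws give \eqref{eq:system}, and the law of Brownian motion gives the limit.

In Section~3 we identify the limit through the function $\ex(x-X(t))^+$, where $X$ is a limiting particle. It\^o's formula expresses this function as a heat potential, and it vanishes below the barrier. Its vanishing \emph{on} the barrier is a Volterra equation, which shows that the barrier is smooth. The jumps of its derivatives \emph{across} the barrier are the two boundary conditions in \eqref{eq:fbp}. Subsection~3.1 states these steps, Subsection~3.2 deduces the theorems, and Subsection~3.3 proves the steps. Section~4 obtains uniqueness from the same Volterra equation.

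\subsection{Background}
The case $n=1$ goes back to Knight \cite{Knight}, and was developed by White \cite{White}. Barnes \cite{Barnes} introduced the $n$-particle system, and his is the only earlier proof of the theorems above that we know of. He obtains convergence from a time discretization with uniform error bounds, two equicontinuity arguments and a zero--one law. He then identifies the limit using Girsanov's theorem, moment bounds for local times, and the results of Burdzy, Chen and Sylvester \cite{BCS} on reflected Brownian motion in smooth time-dependent domains. None of these tools is used here. In particular, we start from a barrier known only to be $C^1$, and prove all further regularity directly. We keep two ideas from \cite{Barnes}: the Gr\"onwall estimate for the Skorohod map, and the reduction of uniqueness to the equation $y'=v-K\,\ex m_1$.

Treating a particle system and its limit as values of one continuous map is an idea of Tanaka \cite{Tanaka}. Coghi, Deuschel, Friz and Maurelli \cite{CDFM} developed it systematically, including for reflected equations, and Section~2 is an instance of their method. Other systems that interact through reflection terms are studied in \cite{CDFGGM,BHJ,Atar}. Fausti and S{\o}jmark \cite{FS} treat a related model with a reactive moving boundary, using compactness, Aronson estimates and energy estimates, and obtain a unique weak solution.

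The analytic ideas are also classical. Equations \eqref{eq:first} and \eqref{eq:volterra} are analogues, for the mean local time, of the integral equations for first passage times in \cite{Peskir,BNR}. Heat potentials and their jump relations are standard in the Stefan problem \cite{Friedman}. Weighted spaces of smooth functions are the usual setting for weakly singular integral equations \cite{PV}. We prove what we need from these theories. Our contribution is to combine them into a short proof.

\subsection*{Notation}
\begin{enumerate}
\item $\|f\|_t=\max_{s\le t}|f(s)|$ and $\|f\|=\|f\|_T$. The space of driving paths is $\cX=\{f\in C[0,T]:f(0)\ge0\}$, with the uniform metric.
\item For a complete separable metric space $S$, $\cP_p(S)$ is the set of probability measures on $S$ with finite $p$th moment, with the metric $\cW_p$. We use the law of large numbers in the following form: if $Z_1,Z_2,\dots$ are i.i.d.\ with law $\alpha\in\cP_p(S)$, then
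\begin{equation}\label{eq:LLN}
\cW_p\Big(\frac1n\sum_{i=1}^n\delta_{Z_i},\alpha\Big)\longrightarrow0\quad\text{almost surely.}
\end{equation}
Indeed, almost surely the empirical measures converge weakly \cite[Theorem 11.4.1]{Dudley} and their $p$th moments converge, and these two facts give convergence in $\cW_p$ \cite[Theorem 7.12]{Villani}.
\item The heat kernel and its primitives are
\[
g_t(x)=\frac{e^{-x^2/2t}}{\sqrt{2\pi t}},\qquad\Phi_t(x)=\int_{-\infty}^xg_t,\qquad\Psi_t(x)=\int_{-\infty}^x\Phi_t .
\]
All three solve $\partial_t=\frac12\partial_x^2$. Also $g_t\le t^{-1/2}$, $g_t'(x)=-xg_t(x)/t$, and $0\le\Psi_t(x)-x^+\le\sqrt t$.
\item A \emph{barrier} is a function $y\in C^1[0,T]$ with $y(0)=0$. The letter $C$ denotes finite constants that may change from line to line.
\end{enumerate}

\section{The Skorohod map and its Lipschitz estimate}

We begin with Skorohod's lemma \cite[Lemma 3.6.14]{KS}.

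\begin{lemma}\label{lem:skorohod}
Let $f\in\cX$ and $y\in C[0,T]$ with $y(0)=0$. There is exactly one continuous nondecreasing function $L$ with $L(0)=0$ such that $f+L\ge y$ and $L$ increases only when $f+L=y$. It is
\[
m_{f,y}(t)=\max_{s\le t}\big(y(s)-f(s)\big)^+.
\]
\end{lemma}

The formula shows at once that
\begin{equation}\label{eq:mlip}
\|m_{f,y}-m_{\tilde f,\tilde y}\|_t\le\|f-\tilde f\|_t+\|y-\tilde y\|_t,\qquad\|m_{f,y}\|\le\|f\|+\|y\|.
\end{equation}

\begin{theorem}\label{thm:map}
For each $\mu\in\cP_p(\cX)$ there is exactly one barrier $y=y_\mu$ such that
\begin{equation}\label{eq:fixed}
y'(t)=v-K\int_{\cX}m_{f,y}(t)\,\mu(\md f),\qquad t\in[0,T].
\end{equation}
Let $\Gamma\mu\in\cP_p(\cX)$ be the image of $\mu$ under $f\mapsto f+m_{f,y_\mu}$. Then, for all $\mu,\nu\in\cP_p(\cX)$,
\begin{equation}\label{eq:lip}
\|y_\mu-y_\nu\|\le(e^{KT}-1)\,\cW_p(\mu,\nu),\qquad\cW_p(\Gamma\mu,\Gamma\nu)\le(e^{KT}+1)\,\cW_p(\mu,\nu).
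\end{equation}
\end{theorem}

\begin{proof}
For continuous $y$ with $y(0)=0$, put
\[
S_\mu y(t)=vt-K\int_0^t\int_{\cX}m_{f,y}(s)\,\mu(\md f)\,\md s .
\]
The inner integral is continuous in $s$ by dominated convergence. So $S_\mu y$ is a barrier, and \eqref{eq:fixed} says that $y=S_\mu y$. Integrating \eqref{eq:mlip} against couplings of $\mu$ and $\nu$ gives
\[
\|S_\mu y-S_\nu\tilde y\|_t\le K\int_0^t\big(\|y-\tilde y\|_s+\cW_p(\mu,\nu)\big)\,\md s .
\]
With $\nu=\mu$, this shows that the $k$th iterate of $S_\mu$ has Lipschitz constant at most $(KT)^k/k!$. Hence $S_\mu$ has a unique fixed point. With $y=y_\mu$ and $\tilde y=y_\nu$, Gr\"onwall's inequality gives the first bound in \eqref{eq:lip}. The second follows by taking the $L^p$ norm, under couplings of $\mu$ and $\nu$, of
\[
\|(f+m_{f,y_\mu})-(\tilde f+m_{\tilde f,y_\nu})\|\le2\|f-\tilde f\|+\|y_\mu-y_\nu\|.\qedhere
\]
\end{proof}

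\begin{prop}\label{prop:system}
Put $f_i=X_i^{(n)}(0)+B_i$ and $\mu_n=\frac1n\sum_{i=1}^n\delta_{f_i}$. The system \eqref{eq:system} has a unique solution, and this solution is adapted. It is given by $Y^{(n)}=y_{\mu_n}$ and $L_i^{(n)}=m_{f_i,Y^{(n)}}$. Thus $\pi_t^{(n)}$ is the time-$t$ marginal of $\Gamma\mu_n$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:skorohod}, the conditions on $L_i^{(n)}$ say exactly that $L_i^{(n)}=m_{f_i,Y^{(n)}}$. The equation for $Y^{(n)}$ is then \eqref{eq:fixed} with $\mu=\mu_n$. Theorem~\ref{thm:map}, applied on $[0,t]$, shows that the solution up to time $t$ is a continuous function of the paths $f_i$ up to time $t$. So it is adapted.
\end{proof}

\begin{remark}
The reflection terms are local times, although we will not use this. The nonnegative semimartingale $Z=X_i^{(n)}-Y^{(n)}$ has quadratic variation $t$, so it spends zero time at $0$. By \cite[Theorem VI.1.7 and Corollary VI.1.9]{RY}, it follows that
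\[
\lim_{\e\downarrow0}\frac1{2\e}\int_0^t1_{[0,\e]}(Z(s))\,\md s=\int_0^t1_{\{Z(s)=0\}}\,\md(L_i^{(n)}-Y^{(n)})(s)=L_i^{(n)}(t).
\]
\end{remark}

\section{Hydrodynamic limit and propagation of chaos}

\subsection{Statements of the lemmas and propositions}
Let $\xi$ have law $\pi_0$, and let $B$ be an independent Brownian motion. From now on, $\mu\in\cP_p(\cX)$ is the law of $\xi+B$.

\begin{lemma}\label{lem:input}
If $\cW_p(\pi_0^{(n)},\pi_0)\to0$ in probability, then $\cW_p(\mu_n,\mu)\to0$ in probability.
\end{lemma}

For a barrier $y$, define
\[
X_y=\xi+B+m_{\xi+B,y},\qquad\ell_y(t)=\ex\,m_{\xi+B,y}(t).
\]
The function $\ell_y$ is continuous and nondecreasing, and $\ell_y(0)=0$. By Theorem~\ref{thm:map}, $y_\mu$ is the only barrier for which
\begin{equation}\label{eq:meanfield}
y'=v-K\ell_y ,
\end{equation}
and $\Gamma\mu$ is the law of $X_{y_\mu}$. The rest of the analysis comes from the next identity.

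\begin{lemma}\label{lem:ito}
For every barrier $y$, every $t\in(0,T]$ and every $x\in\R$,
\begin{equation}\label{eq:key}
\ex\big(x-X_y(t)\big)^+=\int\Psi_t(x-z)\,\pi_0(\md z)-\int_0^t\Phi_{t-s}(x-y(s))\,\md\ell_y(s).
\end{equation}
\end{lemma}

The left side vanishes for $x\le y(t)$. Taking $x=y(t)$, we see that $\ell=\ell_y$ satisfies
\begin{equation}\label{eq:first}
\int\Psi_t(y(t)-z)\,\pi_0(\md z)=\int_0^t\Phi_{t-s}(y(t)-y(s))\,\md\ell(s),\qquad0<t\le T.
\end{equation}
To differentiate this equation, set
\begin{align*}
h(t)&=\int\big[g_t(y(t)-z)+2y'(t)\Phi_t(y(t)-z)\big]\,\pi_0(\md z),\\
\kappa(t,s)&=\Big(\frac{y(t)-y(s)}{t-s}-2y'(t)\Big)\,g_{t-s}(y(t)-y(s)).
\end{align*}
Since $y'$ is bounded, $|h(t)|\le Ct^{-1/2}$ and $|\kappa(t,s)|\le C(t-s)^{-1/2}$.

\begin{lemma}\label{lem:volterra}
Let $y$ be a barrier. Let $\ell$ be a continuous nondecreasing solution of \eqref{eq:first} with $\ell(0)=0$. Then $\ell$ is absolutely continuous, and $a=\ell'$ is the only solution in $L^1(0,T)$ of
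\begin{equation}\label{eq:volterra}
a(t)=h(t)+\int_0^t\kappa(t,s)a(s)\,\md s .
\end{equation}
In particular, $\ell=\ell_y$.
\end{lemma}

In the next three propositions, $y=y_\mu$, $\ell=\ell_y$ and $a=\ell'$.

\begin{prop}\label{prop:smooth}
The functions $y$ and $\ell$ are in $C^\infty(0,T]$, and $\sqrt t\,a(t)$ is bounded.
\end{prop}

\begin{prop}\label{prop:density}
For $t>0$, $X_y(t)$ has a density $\rho(t,\cdot)$ on $[y(t),\infty)$. All derivatives of $\rho$ are continuous on $Q$, and
\[
\partial_t\rho=\tfrac12\partial_x^2\rho,\qquad\rho(t,y(t))=2a(t),\qquad\partial_x\rho(t,y(t))=-4a(t)y'(t).
\]
\end{prop}

The last proposition is needed only for the criterion at $t=0$.

\begin{prop}\label{prop:endpoint}
The difference $a(t)-\int g_t\,\md\pi_0$ is bounded on $(0,T]$. If $\pi_0(\{0\})=0$, it tends to $0$ as $t\downarrow0$.
\end{prop}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:fbp}, apart from uniqueness]
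Take $y=y_\mu$, and take $\rho$ from Proposition~\ref{prop:density}. That proposition gives the first two lines of \eqref{eq:fbp}. By \eqref{eq:meanfield}, $y'(0)=v$ and $y''=-Ka=-\frac K2\rho(t,y(t))$. Since $X_y$ is continuous and $\ex\|X_y\|^p<\infty$, the law of $X_y(t)$ is $\cW_p$-continuous on $[0,T]$. This gives the initial condition. Smoothness is contained in Propositions~\ref{prop:smooth} and \ref{prop:density}.

If $K>0$, then $y\in C^2[0,T]$ exactly when $a$ has a finite limit at $0$. When $\pi_0(\{0\})=0$, this is equivalent to \eqref{eq:criterion} by Proposition~\ref{prop:endpoint}. When $\pi_0(\{0\})>0$, both $\int g_t\,\md\pi_0$ and $a(t)$ tend to infinity, so both conditions fail. Uniqueness is proved in Section~4.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HL}]
The measures $\pi_t^{(n)}$ and $\rho(t,x)\,\md x$ are the time-$t$ marginals of $\Gamma\mu_n$ and $\Gamma\mu$. Both are $\cW_p$-continuous in $t$. Passing to a marginal does not increase $\cW_p$, so \eqref{eq:lip} gives
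\[
\max_{t\le T}\cW_p\big(\pi_t^{(n)},\rho(t,x)\,\md x\big)+\|Y^{(n)}-y\|\le2e^{KT}\,\cW_p(\mu_n,\mu).
\]
The right side tends to $0$ in probability by Lemma~\ref{lem:input}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PC}]
The paths $\xi_i+B_i$ are i.i.d.\ with law $\mu\in\cP_1(\cX)$. By \eqref{eq:mlip}, \eqref{eq:lip} and \eqref{eq:LLN}, with $p=1$,
\[
\max_{i\le n}\|X_i^{(n)}-X_i^{(\infty)}\|\le\|Y^{(n)}-y\|\le e^{KT}\cW_1(\mu_n,\mu)\longrightarrow0\quad\text{almost surely.}
\]
Each $X_i^{(\infty)}$ is a function of $\xi_i+B_i$ alone, so the limits are independent. The equation for $y$ is \eqref{eq:meanfield}.
\end{proof}

\subsection{Proofs of the lemmas and propositions}

\begin{proof}[Proof of Lemma~\ref{lem:input}]
Let $\xi_1,\dots,\xi_n$ be i.i.d.\ with law $\pi_0$, independent of everything else, and let $\eta_n$ be their empirical measure. Choose a permutation $\sigma$ that pairs the points $\xi_i$ and $X_{\sigma(i)}^{(n)}(0)$ in increasing order, breaking ties by index. The increasing pairing is optimal on the line, so
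\[
\frac1n\sum_{i=1}^n\big|X_{\sigma(i)}^{(n)}(0)-\xi_i\big|^p=\cW_p(\pi_0^{(n)},\eta_n)^p .
\]
Since $(\sigma,\xi_1,\dots,\xi_n)$ is independent of the Brownian motions, the paths $\xi_i+B_{\sigma(i)}$ are i.i.d.\ with law $\mu$. Let $\tilde\mu_n$ be their empirical measure. Pairing paths that share a Brownian motion gives $\cW_p(\mu_n,\tilde\mu_n)\le\cW_p(\pi_0^{(n)},\eta_n)$. Hence
\[
\cW_p(\mu_n,\mu)\le\cW_p(\pi_0^{(n)},\pi_0)+\cW_p(\pi_0,\eta_n)+\cW_p(\tilde\mu_n,\mu).
\]
The first term tends to $0$ in probability by hypothesis, and the other two do so by \eqref{eq:LLN}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ito}]
For $\e>0$ and $0\le s\le t$, put
\begin{equation}\label{eq:test}
\phi(s,z)=\Psi_{t+\e-s}(x-z).
\end{equation}
Then $\partial_s\phi+\frac12\partial_z^2\phi=0$. On $\{z\ge\min y\}$, both $\phi$ and $\partial_z\phi=-\Phi_{t+\e-s}(x-z)$ are bounded. The reflection term of $X_y$ increases only when $X_y(s)=y(s)$. So It\^o's formula gives, after taking expectations,
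\[
\ex\,\Psi_\e(x-X_y(t))=\int\Psi_{t+\e}(x-z)\,\pi_0(\md z)-\int_0^t\Phi_{t+\e-s}(x-y(s))\,\md\ell_y(s).
\]
Let $\e\downarrow0$. Bounded convergence applies, because $\md\ell_y$ has no atom at $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:volterra}]
The left side of \eqref{eq:first} tends to $0$ as $t\downarrow0$, and its derivative is $\frac12h(t)$. For fixed $s$, the kernel $\Phi_{t-s}(y(t)-y(s))$ tends to $\frac12$ as $t\downarrow s$, and its derivative in $t$ is $-\frac12\kappa(t,s)$. So \eqref{eq:first} says that
\[
\int_0^th(r)\,\md r=\int_0^t\Big(1-\int_s^t\kappa(r,s)\,\md r\Big)\md\ell(s).
\]
The bound on $\kappa$ allows us to use Fubini's theorem, which gives
\[
\ell(t)=\int_0^t\Big(h(r)+\int_0^r\kappa(r,s)\,\md\ell(s)\Big)\md r .
\]
Thus $\ell$ is absolutely continuous, and $\ell'$ solves \eqref{eq:volterra} almost everywhere.

The difference $d$ of two integrable solutions satisfies $|d(t)|\le C\int_0^t(t-s)^{-1/2}|d(s)|\,\md s$. Multiplying by $e^{-\lambda t}$ and integrating gives
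\[
\int_0^Te^{-\lambda t}|d(t)|\,\md t\le C\sqrt{\pi/\lambda}\int_0^Te^{-\lambda t}|d(t)|\,\md t .
\]
Taking $\lambda$ large shows that $d=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Let $D=t\frac{\md}{\md t}$, and let $\cB_j$ be the Banach space of functions $u\in C^j(0,T]$ for which $[u](t)=\sum_{i\le j}|D^iu(t)|$ is bounded. This is the usual space $C^j_b$ in the variable $\log t$. It contains $\sqrt t$. Products, composition with a smooth function on $\R$, and the dilations $u\mapsto u(\theta\,\cdot)$, $0<\theta\le1$, preserve boundedness in $\cB_j$, uniformly in $\theta$. We show that
\begin{equation}\label{eq:claim}
y'\in\cB_j\quad\Longrightarrow\quad\sqrt t\,a\in\cB_j .
\end{equation}
This is enough. Indeed $y'\in\cB_0$, and \eqref{eq:meanfield} gives $Dy'=-K\sqrt t\cdot\sqrt t\,a$. So $y'\in\cB_j$ implies $y'\in\cB_{j+1}$, and both sides of \eqref{eq:claim} hold for every $j$.

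Assume that $y'\in\cB_j$. The substitutions $u=\sqrt t\,a$ and $s=\theta t$ turn \eqref{eq:volterra} into
\begin{equation}\label{eq:scaled}
u=\sqrt t\,h+Mu,\qquad Mu(t)=\sqrt t\int_0^1k_\theta(t)\,u(\theta t)\,\frac{\md\theta}{\sqrt{\theta(1-\theta)}},
\end{equation}
where
\[
k_\theta(t)=\big(q_\theta(t)-2y'(t)\big)\,g_1\big(\sqrt{(1-\theta)t}\;q_\theta(t)\big),\qquad q_\theta(t)=\frac1{1-\theta}\int_\theta^1y'(rt)\,\md r .
\]
As $q_\theta$ is an average of dilations of $y'$, both $q_\theta$ and $k_\theta$ are bounded in $\cB_j$, uniformly in $\theta$.

Next we check that $\sqrt t\,h\in\cB_j$. With $w=(y(t)-z)/\sqrt t$,
\[
\sqrt t\,h(t)=\int\big[g_1(w)+2\sqrt t\,y'(t)\,\Phi_1(w)\big]\,\pi_0(\md z).
\]
Let $G$ be a function whose derivative is a Schwartz function, such as $g_1$ or $\Phi_1$. Then $G$ is bounded, and
\[
D\,G(w)=-\tfrac12wG'(w)+\sqrt t\,y'(t)\,G'(w).
\]
The functions $wG'(w)$ and $G'(w)$ are of the same type as $G$. By induction on the number of derivatives, $t\mapsto G(w)$ is therefore bounded in $\cB_j$, uniformly in $z$. Hence $\sqrt t\,h\in\cB_j$.

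Finally, give $\cB_j$ the equivalent norm $\|u\|_{(\lambda)}=\sup_te^{-\lambda t}[u](t)$. Since $D$ commutes with dilations, the Leibniz rule gives
\[
[Mu](t)\le C\sqrt t\int_0^1[u](\theta t)\,\frac{\md\theta}{\sqrt{\theta(1-\theta)}} ,
\]
and so
\[
\|Mu\|_{(\lambda)}\le C\,\|u\|_{(\lambda)}\int_0^1\sup_{t\le T}\big(\sqrt t\,e^{-\lambda(1-\theta)t}\big)\frac{\md\theta}{\sqrt{\theta(1-\theta)}} .
\]
The last integral tends to $0$ as $\lambda\to\infty$, by dominated convergence. Thus $M$ is a contraction for large $\lambda$, and \eqref{eq:scaled} has a solution $u\in\cB_j$. Then $u/\sqrt t$ is an integrable solution of \eqref{eq:volterra}. By Lemma~\ref{lem:volterra} it equals $a$, which proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Let $U(t,x)=\ex(x-X_y(t))^+$. If we set $g_t=0$ for $t\le0$, then $g$ is a smooth solution of the heat equation on $\R^2\setminus\{0\}$. So, off the graph of $y$, we may differentiate \eqref{eq:key} under the integral sign. We find that
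\[
\rho(t,x):=\partial_x^2U(t,x)=\int g_t(x-z)\,\pi_0(\md z)-\int_0^Tg_{t-s}'(x-y(s))\,\md\ell(s)
\]
is smooth there and solves the heat equation.

To study $U$ near the graph, fix $\e\in(0,T)$ and let $t>\e$. For $b\in C^\infty[\e,T]$, put
\[
A_b(t,x)=\int_\e^t\Phi_{t-s}(x-y(s))\,b(s)\,\md s .
\]
By \eqref{eq:key}, $U+A_a$ is smooth on all of $(\e,T]\times\R$. Since $\Phi_r\le1$ and $g_r\le r^{-1/2}$, the functions $A_b$ and $\partial_xA_b$ are continuous on the same set; substitute $r=t-s$ and use dominated convergence. Hence $U(t,\cdot)$ is $C^1$ on $\R$. Its derivative is the distribution function of $X_y(t)$, so $X_y(t)$ has density $\rho(t,\cdot)$.

For $x\ne y(t)$, integrate $\frac{\md}{\md s}\big[b(s)\Phi_{t-s}(x-y(s))\big]$ over $(\e,t)$. The result is
\begin{equation}\label{eq:parts}
\tfrac12\partial_x^2A_b=A_{b'}-\partial_xA_{by'}+b(\e)\,\Phi_{t-\e}(x-y(\e))-b(t)\,1_{\{x>y(t)\}} .
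\end{equation}
By Proposition~\ref{prop:smooth}, $b'$ and $by'$ are again in $C^\infty[\e,T]$. Differentiating \eqref{eq:parts} in $x$ and using induction on $j$, we see that every $\partial_x^jA_b$ extends continuously to the graph from each side. The same is then true of $\partial_t^i\partial_x^j\rho=2^{-i}\partial_x^{2i+j+2}U$.

Write $J(F)=F(t,y(t)+)-F(t,y(t)-)$ for the jump across the graph. From \eqref{eq:parts} and its first derivative in $x$,
\[
J(\partial_x^2A_b)=-2b(t),\qquad J(\partial_x^3A_b)=-2J(\partial_x^2A_{by'})=4b(t)y'(t).
\]
Now $U$ vanishes below the graph and has the same jumps as $-A_a$. Therefore $\rho(t,y(t))=2a(t)$ and $\partial_x\rho(t,y(t))=-4a(t)y'(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:endpoint}]
Let $u=\sqrt t\,a$. By \eqref{eq:scaled}, the difference $a(t)-\int g_t\,\md\pi_0$ equals
\[
\int\big[g_t(y(t)-z)-g_t(z)+2y'(t)\Phi_t(y(t)-z)\big]\,\pi_0(\md z)+\int_0^1\frac{k_\theta(t)\,u(\theta t)}{\sqrt{\theta(1-\theta)}}\,\md\theta .
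\]
The bracket is bounded, because $g_t$ is even, $|g_t'|\le1/t$ and $|y(t)|\le Ct$. The functions $k_\theta$ and $u$ are bounded as well. This proves the first claim. It also shows that, as $t\downarrow0$,
\[
u(t)=\int\sqrt t\,g_t\,\md\pi_0+O(\sqrt t)\longrightarrow\pi_0(\{0\})/\sqrt{2\pi}.
\]
For each $z>0$ the bracket tends to $0$. So if $\pi_0(\{0\})=0$, both integrals tend to $0$ by dominated convergence.
\end{proof}

\section{Uniqueness for the free boundary problem}

It remains to prove the uniqueness assertion of Theorem~\ref{thm:fbp}. We show that every classical solution satisfies the identity \eqref{eq:key}, with an integration by parts in place of It\^o's formula.

\begin{theorem}
If $(\rho,y)$ is a classical solution of \eqref{eq:fbp}, then $y=y_\mu$, and $\rho(t,\cdot)$ is the density of $X_{y_\mu}(t)$ for every $t\in(0,T]$.
\end{theorem}

\begin{proof}
Put $b(s)=\frac12\rho(s,y(s))\ge0$. Let $\psi(s,z)$ be smooth and vanish for large $z$. By the heat equation and two integrations by parts, for $s>0$,
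\[
\frac{\md}{\md s}\int_{y(s)}^\infty\psi\rho\,\md z=\int_{y(s)}^\infty\big(\partial_s\psi+\tfrac12\partial_z^2\psi\big)\rho\,\md z+\Big[\tfrac12\rho\,\partial_z\psi-\psi\big(\tfrac12\partial_z\rho+y'\rho\big)\Big]_{z=y(s)} .
\]
By the second line of \eqref{eq:fbp}, the boundary term equals $b(s)\,\partial_z\psi(s,y(s))$.

Take $\psi(s,z)=\chi(z/R)\,\phi(s,z)$. Here $\phi$ is given by \eqref{eq:test}, and $\chi$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $\partial_s\psi+\frac12\partial_z^2\psi=O(1/R)$ uniformly on $\{z\ge\min y\}$, and $\rho(s,\cdot)$ has mass one. Integrating over $s\in[\delta,t]$ and letting $R\to\infty$, we obtain
\[
\int\Psi_\e(x-z)\rho(t,z)\,\md z=\int\Psi_{t+\e-\delta}(x-z)\rho(\delta,z)\,\md z-\int_\delta^t\Phi_{t+\e-s}(x-y(s))\,b(s)\,\md s .
\]
As $\delta\downarrow0$, the first term on the right tends to $\int\Psi_{t+\e}(x-z)\,\pi_0(\md z)$ by the initial condition. The kernel in the last term is bounded below by a positive constant, so $b$ is integrable on $(0,t)$. Put $\ell(t)=\int_0^tb$. Letting $\delta\downarrow0$ and then $\e\downarrow0$ gives
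\begin{equation}\label{eq:key2}
\int(x-z)^+\rho(t,z)\,\md z=\int\Psi_t(x-z)\,\pi_0(\md z)-\int_0^t\Phi_{t-s}(x-y(s))\,\md\ell(s).
\end{equation}

At $x=y(t)$ this is \eqref{eq:first}, so $\ell=\ell_y$ by Lemma~\ref{lem:volterra}. The third line of \eqref{eq:fbp} now integrates to $y'=v-K\ell_y$. This is \eqref{eq:meanfield}, and hence $y=y_\mu$. Finally, the right sides of \eqref{eq:key} and \eqref{eq:key2} agree. Differentiating the left sides in $x$ shows that $\rho(t,\cdot)$ is the density of $X_{y_\mu}(t)$.
\end{proof}

\end{document}
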